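\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\W}{\overline{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Eeff}{E_{\mathrm{eff}}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof that a lattice metamaterial has an effective energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Kohn have shown that the energy of a periodic lattice with finite-range interactions and quadratic growth gamma-converges to a nonlinear elastic energy, whose density is given by a multi-cell formula. The geometry of the lattice is arbitrary, and the energy of a cell may be discontinuous. We give a short, self-contained proof of this theorem under the same hypotheses. The idea is to test the multi-cell formula on a small block of cells placed at an arbitrary point of the body, then integrate with respect to that point. The resulting inequality gives both the lower bound and the continuity of the effective energy density. It replaces the separate lower bound for affine limits, De Giorgi's nested layers, the proof of rank-one convexity, and the blow-up argument. No integral representation theorem is used.
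\end{abstract}

\section{Introduction}\label{sec:intro}

The homogenization of nonconvex periodic integrals goes back to Braides \cite{B} and M\"uller \cite{M}, and its counterpart for lattices of springs to Alicandro and Cicalese \cite{AC}. Li and Kohn have recently brought this theory to bear on mechanical metamaterials. Their main result \cite[Theorem 2.11]{LK} says that a very general periodic lattice behaves in the continuum limit like a hyperelastic solid, and it gives a formula for the energy density $\W$ of that solid. \textit{The goal of this note is to prove their theorem, with no additional hypothesis, by a much shorter argument.}

We use no result from \cite{LK}. Besides elementary integration theory, the proof needs Rellich's theorem, the continuity of translations in $L^2$, and the density of smooth and of piecewise affine functions in $H^1$.

\subsection{Lattice metamaterials and the existing proofs}

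The examples to keep in mind are the Kagome and Rotating Squares lattices, which can change shape at no cost in energy. Li and Kohn propose to call a macroscopic deformation a soft mode if its effective energy is zero, and in \cite{LK2} they use the formula for $\W$ to find all the soft modes of these two systems. Two features of such models matter here. The nodes need not form a Bravais lattice. Also, the energy includes a penalty for change of orientation, which may be a step function, so no continuity is available.

The proof in \cite{LK} is direct. Following M\"uller, it first treats affine limits. The lower bound is proved for parallelepipeds with affine boundary data, then for general domains with such data, and then without boundary data, using the nested layers of De Giorgi \cite{DG} and a product rule for piecewise linear interpolants. Next, a lamination argument shows that $\W$ is rank-one convex, and therefore continuous. Finally, the lower bound for general limits is obtained by the blow-up method \cite{FM,BMS}. This step involves weak limits of energy measures, their differentiation, the pointwise $L^2$ differentiability of Sobolev functions, and a diagonal choice of scales. (M\"uller's paper does not use blow-up, but it assumes a local Lipschitz condition on the integrand.)

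There is also an indirect route, taken in \cite{AC} for pair interactions, and by Braun and Schmidt \cite{BS} and Braides and Kreutz \cite{BK} for multi-body interactions. One extracts a gamma-convergent subsequence, shows that the limit is a measure as a function of the domain, and applies an integral representation theorem. The density is then identified by proving that boundary value problems converge.

\subsection{Overview of our argument and results}

\noindent{\sc Why the block should slide.}
Since $\W$ is defined by an infimum, any deformation of a block of cells that is affine near the boundary bounds $\W$ from above. Suppose $u^\eps\wto u$. Place a small block at a point $x$, and cut $u^\eps$ off to the tangent map of $u$ at $x$, in a boundary layer of relative thickness $\delta$. This bounds $\W(\nabla u(x))$ by the mean energy of $u^\eps$ in the block, plus the cost of the layer.

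For a particular $x$ the layer can be expensive, for two reasons: $|\nabla u^\eps|^2$ may concentrate there, and $u$ may be far from its tangent map. The nested layers are designed for the first difficulty and the blow-up for the second. However, \emph{both disappear when we integrate in $x$}. Among the blocks that contain a given point, only a fraction of order $\delta$ have it in their boundary layer; and the difference quotients of an $H^1$ function converge in $L^2$. So we never have to select a good layer or a good point.
\medskip

\noindent{\sc The same inequality gives continuity.}
We can just as well cut off to an affine map with some other gradient $F(x)$, at the extra cost $C\delta^{-1}\int|F-\nabla u|^2$. When $u$ is affine and $F$ is constant, this compares two values of $\W$ and shows that $\W$ is locally Lipschitz.
\medskip

\noindent{\sc What is borrowed.}
The framework and the statements in Section \ref{subsec:statements} are due to Li and Kohn. Our recovery sequence is the usual one \cite{M,LK}, except that we build it on the whole lattice at once, so that $\partial\Omega$ needs no special treatment. Cutting off in a thin layer is classical, both for imposing boundary values and for comparing them, and the principle that a layer is cheap on average is De Giorgi's \cite{DG}. Translating a cube to deal with concentration is a known device in lower semicontinuity proofs; see for example \cite[Section 3]{CR}. Writing an energy as an average over translated windows is the starting point of Alberti and M\"uller \cite{AM} and of Sandier and Serfaty \cite[Section 1.3]{SS}, who go on to study measures on limiting profiles. Our contribution is to apply such an average directly to the test function in the multi-cell formula. We have not found this proof in the literature.
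\medskip

\noindent{\sc Organization.}
Section \ref{sec:setup} recalls the framework, records two elementary estimates, and states the results. Section \ref{sec:proof} proves the main theorem, then its analogue with a Dirichlet boundary condition. Section \ref{sec:conclusions} notes a quantitative consequence.

\section{Getting started}\label{sec:setup}

\subsection{Lattice nodes, piecewise linearization, and the energy of a cell}

Let $v_1,\dots,v_N$ be a basis of $\R^N$, and let $L$ be the set of vectors $\alpha=\sum_i\alpha_iv_i$ with $\alpha_i\in\mathbb{Z}$. The \emph{unit cell} $U$ is a parallelepiped containing $0$, such that the cells $U+\alpha$, $\alpha\in L$, cover $\R^N$ and have disjoint interiors. (Its edges need not be the $v_i$.) The set of \emph{nodes} is $\mathcal V=V+L$, where $V\subset U$ is finite and nonempty. A \emph{deformation} is a map $u:\mathcal V\to\R^N$. Any continuous map $\R^N\to\R^N$ will be regarded as a deformation by taking its nodal values.

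A periodic triangulation is fixed, whose vertices include the nodes. At any other vertex, the value of a deformation is defined to be a prescribed convex combination of finitely many nodal values. Interpolation then gives a continuous, piecewise affine function $Iu$. The operator $I$ is linear, commutes with translations by $L$, and reproduces affine maps. We call $u$ \emph{piecewise linear} if $u=Iu$.

The energy of the unit cell is a function $E(u,U)$, and $E(u,U+\alpha):=E(u(\cdot+\alpha),U)$. Let $U_j$ be the union of the cells $U+\alpha$ with $\max_i|\alpha_i|\le j-1$. The hypotheses of \cite{LK} are that, for some integers $m\ge n\ge1$ and constants $C_1,C_2>0$, $D_2\ge0$:
\begin{enumerate}
\item[(1)] $E(u,U)$ depends only on the nodal values in $\overline U_n$, and the restriction of $Iu$ to $U_n$ depends only on those in $\overline U_m$;\footnote{In \cite{LK} this is required of $\nabla Iu$. The two conditions are equivalent, since each cell is connected and contains a node.}
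\item[(2)] $E(u+c,U)=E(u,U)$ for every $c\in\R^N$;
\item[(3)] for every deformation $u$,
\begin{equation}\label{eq:growth}
\max\Big\{C_2\Big(\int_U|\nabla Iu|^2-D_2|U|\Big),\,0\Big\}\le E(u,U)\le C_1\int_{U_n}\big(1+|\nabla Iu|^2\big).
\end{equation}
\end{enumerate}

Let $d$ be the diameter of $U_m$ and let $B=\{y:|y|\le d\}$. We call $\overline U_m+\alpha$ the \emph{stencil} of the cell $U+\alpha$. It contains the cell, has diameter $d$, and lies in $B+\alpha$. The nodal values in the stencil determine both the energy of the cell and the function $Iu$ on it. Throughout, $C$ denotes a constant depending only on the data introduced so far.

\subsection{The scaled lattice, admissible deformations, and boundary conditions}

If $u^\eps$ is defined on $\eps\mathcal V$, we put $u(y)=\eps^{-1}u^\eps(\eps y)$ and
\[
I_\eps u^\eps(x)=\eps\,(Iu)(x/\eps),\qquad E^\eps\big(u^\eps,\eps(U+\alpha)\big)=\eps^NE(u,U+\alpha).
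\]
The energy of a set $\Omega$ counts the cells whose stencils lie in $\Omega$:
\[
E^\eps(u^\eps,\Omega)=\sum_{\alpha\in L\,:\ \eps(\overline U_m+\alpha)\subset\Omega}E^\eps\big(u^\eps,\eps(U+\alpha)\big).
\]
An \emph{admissible deformation} of $\Omega$ is the restriction to $\Omega$ of a function in the range of $I_\eps$. We use the same symbol for the function and its restriction. It belongs to $\A^0_\eps(\Omega)$ if it vanishes at every $x\in\Omega$ with $\dist(x,\partial\Omega)\le\eps d$. When $\eps=1$ we write $\A^0(\Omega)$.

\subsection{Two elementary estimates}

The following lemma lets us estimate energies with the ordinary product rule, so we shall not need a discrete one.

\begin{lemma}\label{lem:elementary}
Let $\alpha\in L$.
\begin{enumerate}
\item[(a)] If $f$ is Lipschitz and $K=\|\nabla f\|_{L^\infty(B+\alpha)}$, then $|If-f|+|\nabla If|\le CK$ on $U+\alpha$, and $E(f,U+\alpha)\le C(1+K^2)$.
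\item[(b)] If $u$ is piecewise linear, then $\|u\|_{L^\infty(B+\alpha)}\le C\|u\|_{L^2(B+\alpha)}$, and the same holds for $\nabla u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By periodicity we may take $\alpha=0$. In (a) we may subtract a constant so that $f(0)=0$; then $|f|\le Kd$ on $B$. On $U_n$, the function $If$ is a combination of finitely many fixed Lipschitz functions, whose coefficients are values of $f$ in $B$. Hence $|If|+|\nabla If|\le CK$ on $U_n$, and (a) follows using \eqref{eq:growth}. For (b), note that $B$ meets finitely many simplices. So the restrictions of $u$ and $\nabla u$ to $B$ lie in fixed finite-dimensional spaces, where all norms are equivalent.
\end{proof}

The scaled form of (a) is as follows: if $|\nabla f|\le K$ on $\R^N$, then
\begin{equation}\label{eq:sampling}
|I_\eps f-f|\le CK\eps,\qquad|\nabla I_\eps f|\le CK,\qquad E^\eps\big(f,\eps(U+\alpha)\big)\le C(1+K^2)\,\eps^N|U|.
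\end{equation}

\subsection{Statements of the main results}\label{subsec:statements}

From now on $\Omega$ is a bounded Lipschitz domain, and $u^\eps\wto u$ means that $u^\eps$ is bounded in $H^1(\Omega)$ and converges weakly to $u$ as $\eps\to0$.

\begin{definition}\label{def:gamma}
The energies $E^\eps$ $\Gamma$-converge to $\Eeff$ if, for every $u\in H^1(\Omega)$,
\begin{enumerate}
\item[(i)] all admissible $u^\eps\wto u$ satisfy $\liminf_{\eps\to0}E^\eps(u^\eps,\Omega)\ge\Eeff(u,\Omega)$, and
\item[(ii)] there are admissible $u^\eps\wto u$ with $\lim_{\eps\to0}E^\eps(u^\eps,\Omega)=\Eeff(u,\Omega)$.
\end{enumerate}
\end{definition}

For $k\in\mathbb N$, let $\Lambda_k=\{\alpha\in L:0\le\alpha_i\le k-1\text{ for all }i\}$. As in \cite{LK}, $kU$ denotes the \emph{block} $\bigcup_{\alpha\in\Lambda_k}(U+\alpha)$.

\begin{theorem}[{\cite[Theorem 2.11]{LK}}]\label{thm:main}
The energies $E^\eps$ $\Gamma$-converge to $\Eeff(u,\Omega)=\int_\Omega\W(\nabla u)\,dx$, where
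\begin{equation}\label{eq:W}
\W(\lambda)=\inf_{k\in\mathbb N}\ \inf_{\psi\in\A^0(kU)}\ \frac1{k^N|U|}\sum_{\alpha\in\Lambda_k}E(\lambda x+\psi,U+\alpha),
\end{equation}
with the convention that $\psi=0$ at the nodes outside $kU$. In particular, $\W$ does not depend on $\Omega$.
\end{theorem}

For the Dirichlet problem, fix a Lipschitz extension $g:\R^N\to\R^N$ of the boundary data. Let $E^\eps_g(u^\eps,\Omega)$ equal $E^\eps(u^\eps,\Omega)$ if $u^\eps-I_\eps g\in\A^0_\eps(\Omega)$, and $\infty$ otherwise.

\begin{theorem}[{\cite[Theorem 2.13]{LK}}]\label{thm:dirichlet}
The energies $E^\eps_g$ $\Gamma$-converge to the functional that equals $\Eeff(u,\Omega)$ if $u-g\in H^1_0(\Omega)$, and $\infty$ otherwise.
\end{theorem}

We take \eqref{eq:W} as the definition of $\W$. The choice $\psi=0$ shows that
\begin{equation}\label{eq:Wgrowth}
0\le\W(\lambda)\le C(1+|\lambda|^2).
\end{equation}
We need just one other property of $\W$, which is proved in Section \ref{subsec:continuity}.

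\begin{lemma}\label{lem:lipschitz}
For all $N\times N$ matrices $\lambda,\mu$ we have $|\W(\lambda)-\W(\mu)|\le C(1+|\lambda|+|\mu|)\,|\lambda-\mu|$.
\end{lemma}

\section{The proof of the main theorem}\label{sec:proof}

We first prove the sliding inequality, then recall the ansatz for piecewise affine limits. Together they give Lemma \ref{lem:lipschitz}, and Theorem \ref{thm:main} then takes a few lines.

\subsection{The heart of the matter: a sliding block}

We start with a single block of the unscaled lattice.

\begin{lemma}\label{lem:block}
Let $0<\delta<1$ and $k\in\mathbb N$ satisfy $\delta k\ge1$. There is a set $\Sigma\subset\Lambda_k$ with at most $C\delta k^N$ elements such that, for every piecewise linear $u$ and every affine map $\ell$ with gradient $\lambda$,
\begin{equation}\label{eq:block}
k^N|U|\,\W(\lambda)\le\sum_{\alpha\in\Lambda_k}E(u,U+\alpha)+C\sum_{\alpha\in\Sigma}\int_{B+\alpha}\Big(1+|\lambda|^2+|\nabla u|^2+\frac{|u-\ell|^2}{(\delta k)^2}\Big)\,dy.
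\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(y)=\dist(y,\R^N\setminus kU)$, and define
\[
\varphi=\min\Big\{1,\frac{(\rho-2d)_+}{\delta k}\Big\},\qquad f=\ell+\varphi\,(u-\ell),\qquad\Sigma=\{\alpha\in\Lambda_k:\rho(\alpha)<\delta k+3d\}.
\]
Each $\alpha\in\Sigma$ is within distance $\delta k+4d\le C\delta k$ of a point of $L\setminus\Lambda_k$. So one of its coordinates $\alpha_i$ is within $C\delta k$ of $0$ or $k-1$, and this gives the bound on the size of $\Sigma$.

If a cell contains a point where $\rho\le d$, then $\varphi=0$ on its stencil. Therefore $\psi=I(\varphi\,(u-\ell))$ vanishes wherever $\rho\le d$, and it is a test function for \eqref{eq:W}. The nodal values of $\lambda x+\psi$ and $f$ differ by a constant, so
\[
k^N|U|\,\W(\lambda)\le\sum_{\alpha\in\Lambda_k}E(f,U+\alpha).
\]
If $\alpha\in\Lambda_k\setminus\Sigma$, then $\varphi=1$ on $B+\alpha$, so $E(f,U+\alpha)=E(u,U+\alpha)$. If $\alpha\in\Sigma$, we use Lemma \ref{lem:elementary}(a) together with
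\[
|\nabla f|\le|\lambda|+|\nabla u|+\frac{|u-\ell|}{\delta k}.
\]
Since $u$ and $u-\ell$ are piecewise linear, Lemma \ref{lem:elementary}(b) bounds the resulting $L^\infty$ norms by $L^2$ norms. This gives \eqref{eq:block}.
\end{proof}

Now we let the block slide through $\Omega$. The field $F$ in the next lemma will be either a constant or $\nabla u$.

\begin{lemma}\label{lem:sliding}
Let $u^\eps\wto u$ be admissible, and let $M=\limsup_{\eps\to0}\int_\Omega|\nabla u^\eps|^2$. Let $F\in L^2(\Omega;\R^{N\times N})$ be such that $\W(F)$ is measurable. Then for $0<\delta<1$,
\begin{equation}\label{eq:sliding}
\int_\Omega\W(F)\le\liminf_{\eps\to0}E^\eps(u^\eps,\Omega)+C\delta\Big(M+\int_\Omega(1+|F|^2)\Big)+\frac C\delta\int_\Omega|F-\nabla u|^2.
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1: Choosing the size of the block.} By Rellich's theorem, $\sigma:=\eps+\|u^\eps-u\|_{L^2(\Omega)}$ tends to $0$. Let $k=\lceil\sqrt\sigma/\eps\rceil$ and $h=\eps k$. Then
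\[
k\to\infty,\qquad h\to0,\qquad\|u^\eps-u\|_{L^2(\Omega)}\le h^2.
\]
Put $C_0=2d+\sum_i|v_i|$, so that $|\eps y|\le C_0h$ for all $y\in2B+\Lambda_k$. Fix an open set $\Omega'\Subset\Omega$, and take $\eps$ so small that
\begin{equation}\label{eq:small}
\delta k\ge1\qquad\text{and}\qquad\dist(\Omega',\partial\Omega)>C_0h.
\end{equation}

\noindent{\sc Step 2: Placing the block at $x$.} On each cell counted in $E^\eps(u^\eps,\Omega)$, let $e$ be the energy of that cell divided by its volume, and let $e=0$ elsewhere. Thus $e\ge0$ and $\int_{\R^N}e=E^\eps(u^\eps,\Omega)$. For $x\in\Omega'$ and $|z|\le C_0h$, set
\[
G(x,z)=1+|F(x)|^2+|\nabla u^\eps(x+z)|^2+\frac{|u^\eps(x+z)-u(x)-F(x)z|^2}{(\delta h)^2}.
\]
Almost every $x\in\Omega'$ has the form $x=\eps(\beta+\xi)$ with $\beta\in L$ and $\xi$ in the interior of $U$. We apply Lemma \ref{lem:block} to the maps
\[
y\mapsto\eps^{-1}u^\eps\big(\eps(\beta+y)\big)\qquad\text{and}\qquad\ell(y)=\eps^{-1}u(x)+F(x)(y-\xi).
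\]
By \eqref{eq:small}, all the cells $\eps(U+\beta+\alpha)$ with $\alpha\in\Lambda_k$ are counted in $E^\eps(u^\eps,\Omega)$, so the energies in \eqref{eq:block} are $|U|\,e(x+\eps\alpha)$. The integrand in \eqref{eq:block} is $G(x,\eps(y-\xi))$, and $B-\xi\subset2B$. Hence
\begin{equation}\label{eq:pointwise}
\W(F(x))\le\frac1{k^N}\sum_{\alpha\in\Lambda_k}e(x+\eps\alpha)+\frac C{k^N}\sum_{\alpha\in\Sigma}\int_{2B+\alpha}G(x,\eps y)\,dy.
\end{equation}

\noindent{\sc Step 3: Integrating in $x$.} The set $\Sigma$ does not depend on $x$, and it has at most $C\delta k^N$ elements. So by Fubini's theorem,
\begin{equation}\label{eq:integrated}
\int_{\Omega'}\W(F)\le E^\eps(u^\eps,\Omega)+C\delta\sup_{|z|\le C_0h}\int_{\Omega'}G(x,z)\,dx.
\end{equation}
Only the last term of $G$ needs attention. For fixed $z$ and almost every $x\in\Omega'$,
\[
u^\eps(x+z)-u(x)-F(x)z=(u^\eps-u)(x+z)+\int_0^1\big(\nabla u(x+tz)-F(x)\big)z\,dt.
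\]
The $L^2(\Omega')$ norm of the right side is at most $h^2+C_0h\big(\omega+\|\nabla u-F\|_{L^2(\Omega)}\big)$, where
\[
\omega=\sup_{|z|\le C_0h}\|\nabla u(\cdot+z)-\nabla u\|_{L^2(\Omega')}.
\]
Thus \eqref{eq:integrated} gives
\begin{equation}\label{eq:finite}
\int_{\Omega'}\W(F)\le E^\eps(u^\eps,\Omega)+C\delta\int_\Omega\big(1+|F|^2+|\nabla u^\eps|^2\big)+\frac C\delta\Big(h^2+\omega^2+\int_\Omega|F-\nabla u|^2\Big).
\end{equation}
As $\eps\to0$ we have $h\to0$, and also $\omega\to0$ since translations are continuous in $L^2$. We obtain \eqref{eq:sliding} by taking the $\liminf$, then letting $\Omega'$ increase to $\Omega$.
\end{proof}

\subsection{An ansatz for piecewise affine limits}

For Theorem \ref{thm:main} we need the next lemma only when the left side of \eqref{eq:leftover} is zero. The general case has the same proof, and it will be used for Theorem \ref{thm:dirichlet}.

\begin{lemma}\label{lem:ansatz}
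Let $w:\R^N\to\R^N$ be Lipschitz, and affine with gradient $\lambda_j$ on each of the disjoint open sets $T_1,\dots,T_J\subset\Omega$. Let $0<\eta\le1$, and suppose that
\begin{equation}\label{eq:leftover}
\big(1+\|\nabla w\|^2_{L^\infty(\R^N)}\big)\,\big|\Omega\setminus\textstyle\bigcup_jT_j\big|\le\eta|\Omega|.
\end{equation}
Then there are admissible $w^\eps\wto w$ such that $w^\eps-I_\eps w\in\A^0_\eps(\Omega)$ and
\[
\limsup_{\eps\to0}E^\eps(w^\eps,\Omega)\le\sum_j|T_j|\,\W(\lambda_j)+C\eta|\Omega|,\qquad
\limsup_{\eps\to0}\int_\Omega|\nabla w^\eps|^2\le C\int_\Omega(1+|\nabla w|^2).
\]
\end{lemma}

\begin{proof}
For each $j$, choose $k_j$ and $\psi_j\in\A^0(k_jU)$ that achieve $\W(\lambda_j)$ to within $\eta$. The blocks $Q=\eps(k_jU+k_j\gamma)$, $\gamma\in L$, tile $\R^N$. We \emph{keep} those whose distance from $\R^N\setminus T_j$ exceeds $\eps d$, and for each of them we set $\psi_Q(x)=\eps\psi_j(x/\eps-k_j\gamma)$. Summing over the kept blocks for all $j$, define
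\[
w^\eps=I_\eps\Big(w+\sum_Q\psi_Q\Big).
\]
The function $\psi_Q$ vanishes at all nodes within distance $\eps d$ of $\R^N\setminus Q$. In particular, it vanishes at the nodes in the stencil of any cell that is not part of $Q$. So there are two kinds of cells.
\begin{itemize}
\item If a cell is part of a kept block $Q\subset T_j$, then its stencil lies in $T_j$, and the nodal values of $w^\eps$ there are those of $\lambda_jx+\psi_Q$ up to a constant. Hence the cells of $Q$ have total energy at most $|Q|(\W(\lambda_j)+\eta)$. By \eqref{eq:growth} and \eqref{eq:Wgrowth}, it follows that $\int_Q|\nabla w^\eps|^2\le C|Q|(1+|\lambda_j|^2)$.
\item For any other cell, $w^\eps=w$ at the nodes of the stencil. Hence $w^\eps=I_\eps w$ on the cell, and \eqref{eq:sampling} bounds both $|\nabla w^\eps|^2$ and the energy per unit volume by $C(1+\|\nabla w\|^2_{L^\infty})$.
\end{itemize}
Each point of $T_j$ lies in a kept block once $\eps$ is small. So the measure of the part of $\Omega$ outside the kept blocks tends to $|\Omega\setminus\bigcup_jT_j|$. Summing over the cells and using \eqref{eq:leftover} gives the two asserted bounds. Since $w^\eps-w=O(\eps)$ uniformly, we have $w^\eps\wto w$. Finally, $w^\eps-I_\eps w\in\A^0_\eps(\Omega)$ because no kept block comes within $\eps d$ of $\partial\Omega$.
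\end{proof}

\subsection{The continuity of \texorpdfstring{$\W$}{W}}\label{subsec:continuity}

\begin{proof}[Proof of Lemma \ref{lem:lipschitz}]
Use Lemma \ref{lem:ansatz} with $w=\lambda x$ and $T_1=\Omega$, and apply Lemma \ref{lem:sliding} to the resulting $w^\eps$ with $F\equiv\mu$. Dividing by $|\Omega|$ and letting $\eta\to0$, we get
\[
\W(\mu)\le\W(\lambda)+C\delta\,(1+|\lambda|+|\mu|)^2+\frac C\delta|\lambda-\mu|^2\qquad\text{for }0<\delta<1.
\]
For $\lambda\ne\mu$ take $\delta=|\lambda-\mu|/(1+|\lambda|+|\mu|)$, then exchange the roles of $\lambda$ and $\mu$.
\end{proof}

It follows that $\W(\nabla u)$ is measurable for every $u\in H^1(\Omega)$. By the Cauchy--Schwarz inequality, it also follows that $\Eeff(\cdot,\Omega)$ is continuous in the norm of $H^1(\Omega)$.

\subsection{The proof of Theorem \ref{thm:main}}\label{subsec:mainproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
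The lower bound (i) is Lemma \ref{lem:sliding} with $F=\nabla u$, in the limit $\delta\to0$.

For (ii), let $u\in H^1(\Omega)$. By extending, mollifying and interpolating $u$, we find compactly supported, continuous, piecewise affine maps $w_i$ on $\R^N$ with $w_i\to u$ in $H^1(\Omega)$. Apply Lemma \ref{lem:ansatz} to $w_i$ with $\eta=1/i$, taking the $T_j$ to be the intersections of $\Omega$ with the open simplices of its mesh. We can then choose $\eps_i\downarrow0$ such that, for all $\eps\le\eps_i$,
\begin{gather*}
\|w_i^\eps-w_i\|_{L^2(\Omega)}\le\frac1i,\qquad\int_\Omega|\nabla w_i^\eps|^2\le C\int_\Omega(1+|\nabla w_i|^2),\\
E^\eps(w_i^\eps,\Omega)\le\Eeff(w_i,\Omega)+\frac{C|\Omega|}i.
\end{gather*}
Set $u^\eps=w_i^\eps$ for $\eps_{i+1}<\eps\le\eps_i$. The first two inequalities show that $u^\eps\wto u$. The third shows that $\limsup_{\eps\to0}E^\eps(u^\eps,\Omega)\le\Eeff(u,\Omega)$, and (i) turns this into convergence.
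\end{proof}

\subsection{The proof of Theorem \ref{thm:dirichlet}}

\begin{proof}[Proof of Theorem \ref{thm:dirichlet}]
We have $I_\eps g\wto g$ by \eqref{eq:sampling}, and $\A^0_\eps(\Omega)$ lies in the weakly closed space $H^1_0(\Omega)$. So if $u^\eps\wto u$ and $u-g\notin H^1_0(\Omega)$, then $E^\eps_g(u^\eps,\Omega)=\infty$ for all small $\eps$. In view of Theorem \ref{thm:main}, it remains only to prove (ii) when $u-g\in H^1_0(\Omega)$.

It suffices to find $w_i\to u$ in $H^1(\Omega)$ such that $w_i$ satisfies the hypotheses of Lemma \ref{lem:ansatz} with $\eta=1/i$, and equals $g$ outside a compact subset of $\Omega$. Indeed, $w_i^\eps-I_\eps g\in\A^0_\eps(\Omega)$ then holds for small $\eps$, and we can add this requirement when choosing $\eps_i$ in Section \ref{subsec:mainproof}.

Take $f\in g+C_c^\infty(\Omega)$ with $\|f-u\|_{H^1(\Omega)}\le1/i$, and let $K=\|\nabla f\|_{L^\infty(\R^N)}$. Given an open set $\Omega'\Subset\Omega$, choose $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ on $\Omega'$, and consider
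\[
f_s=f+\chi\,(I_sf-f),\qquad s=1,\tfrac12,\tfrac13,\dots
\]
This map is piecewise affine in $\Omega'$, and it equals $g$ outside a compact subset of $\Omega$. By \eqref{eq:sampling}, $|\nabla f_s|\le CK$ as soon as $s\|\nabla\chi\|_{L^\infty}\le1$. Since this $C$ does not depend on $\Omega'$, we can fix $\Omega'$ so large that $f_s$ satisfies \eqref{eq:leftover} with $\eta=1/i$ for all small $s$.

By Rademacher's theorem, $f$ has a tangent map $\ell$ at almost every $x$. Then $f-\ell=o(s)$ on the stencil of the scale-$s$ cell containing $x$, so $\nabla I_sf(x)-\nabla f(x)=\nabla I_s(f-\ell)(x)\to0$ almost everywhere. By \eqref{eq:sampling} and dominated convergence, $f_s\to f$ in $H^1(\Omega)$. So we may take $w_i=f_s$ with $s$ sufficiently small.
\end{proof}

\section{Conclusions and a look forward}\label{sec:conclusions}

We have obtained the theorem of Li and Kohn from one cutoff, averaged over translations, and one tiling construction. The lower bound needs no subsequence, and its key estimate \eqref{eq:finite} holds at fixed $\eps$, subject only to \eqref{eq:small}.

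It therefore gives a rate when the limit is smooth. Suppose $u^\eps\wto u$, where $u$ is the restriction to $\Omega$ of a map in $C_c^2(\R^N)$. In \eqref{eq:finite} take $F=\nabla u$, $\delta=h$, and $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>2C_0h\}$. This is allowed for small $\eps$, since $\delta k=h^2/\eps\ge1$. Both $\omega$ and $|\Omega\setminus\Omega'|$ are $O(h)$, so
\[
E^\eps(u^\eps,\Omega)\ge\Eeff(u,\Omega)-C'\big(\eps+\|u^\eps-u\|_{L^2(\Omega)}\big)^{1/2},
\]
where $C'$ depends also on $u$, on $\Omega$, and on the $H^1$ bound for $u^\eps$. We do not claim that the exponent is optimal. Our argument gives no rate for the upper bound, since it says nothing about how large a block is needed to approach the infimum in \eqref{eq:W}.

\end{document}
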